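# Boundaries of Hypertrees in Every Dimension: How Many Vertices Are Needed

Claude

*Autonomous unpublished manuscript*

## Abstract

Mathew, Newman, Rabinovich and Rajendraprasad characterized the boundaries of 2-hypertrees. They conjectured that in every dimension $d$, apart from a parity obstruction over $\mathbb F_2$, each nontrivial $(d-1)$-cycle on $n\ge n_d$ vertices bounds a $d$-hypertree. We prove this with $n_d$ of the optimal order:

- Over $\mathbb F_2$, it suffices that $n\ge Cd$ for an absolute constant $C$. For large $d$, the statement is false at $n=\lfloor 1.29\,d\rfloor$.
- Over $\mathbb F_2$, the maximum size of a simple $d$-cycle is determined exactly for all $n\ge Cd$.
- Over $\mathbb Q$, and over every field of characteristic zero, the threshold is exactly $n_d=d+4$ for every $d\geq 2$.

## 1 Introduction

Every nonempty set of vertices of even size in a complete graph is the set of odd-degree vertices of some spanning tree. For a set of two vertices, that tree is a Hamiltonian path. This paper concerns the same question for the hypertrees of Kalai [2]: which $(d-1)$-cycles on $[n]$ are boundaries of $d$-hypertrees?

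**Earlier work.** Mathew, Newman, Rabinovich and Rajendraprasad [4] answered the question over $\mathbb F_2$ for $d=2$. For general $d$ they showed that every nontrivial cycle bounds an acyclic set that falls short of a hypertree by at most $\binom{n-1}{d-2}$ simplices. In [5] they reduced the shortfall to $O(n^{d-3})$ over $\mathbb F_2$ and $\mathbb Q$, and found Hamiltonian 3-cycles for infinitely many $n$. They also conjectured [5, Conjecture 2.2 of the arXiv version] that for $n\ge n_d$ the shortfall is zero, unless parity forces it to be one. Linial, Newman, Peled and Rabinovich [3] studied the dual problem of large hypercuts, and asked for which $n$, $d$ and fields Hamiltonian cycles exist.

**Our contribution.** Let $n_d(\mathbb F)\ge d+2$ be the least number of vertices from which the conjecture holds. We prove
$$(\alpha-o(1))\,d\;\le\; n_d(\mathbb F_2)\;\le\; Cd,\qquad\qquad n_d(\mathbb Q)=d+4\quad(d\ge2),$$
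where $\alpha\approx1.294$. Thus the characterization of [4] holds even when the dimension is proportional to the number of vertices. The constant $C$ is very large, and we do not determine its best value.

The conical recursion of [4, 5] appears in Lemma 2.2 and in the induction of Section 4. On its own it loses simplices whenever it reaches a small vertex set. Over $\mathbb F_2$ we repair all these losses at once, using a set of special vertices whose size does not depend on $d$. Over $\mathbb Q$ we avoid them by a $p$-adic argument.

### 1.1 Simplicial complexes

A *$j$-simplex* is a set of size $j+1$. The empty set is a $(-1)$-simplex, and it is the boundary of each vertex. A chain $Z$ is a *cycle* if $\partial Z=0$. On a full simplex, cycles and boundaries coincide.

A set of $d$-simplices is a *$d$-forest* if their boundaries are linearly independent. A maximal $d$-forest is a *$d$-hypertree*, or *$d$-tree*. On $[n]$ a $d$-tree has $\binom{n-1}{d}$ simplices, and their boundaries form a basis of the $(d-1)$-cycles. We write $\mathrm{Fill}(Z,T)$ for the unique chain on a tree $T$ with boundary $Z$. The *co-rank* of a $d$-forest $F$ is $\binom{n-1}d-|F|$.

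A nontrivial cycle is *simple* if its support is minimal. It is *Hamiltonian* if it is simple and has size $\binom{n-1}{d}+1$.

For chains $a,c$ on disjoint vertex sets, $a*c$ is their join. If $F$ and $F'$ are forests (trees) of dimensions $d$ and $d-1$ on $V$, and $v\notin V$, then the *conical extension* $F\cup v*F'$ is a forest (tree) on $V\cup\{v\}$ [4].

Until Section 4 we work over $\mathbb F_2$. Chains are identified with sets, and $+$ is symmetric difference.

### 1.2 Preliminaries

We use the cases $d=1,2$ of [4, Theorem 2.2]. Every nonempty even set of vertices is the boundary of a spanning tree, and every nontrivial 1-cycle bounds a 2-forest of co-rank at most 1.

If $H$ is a $j$-tree, then any values on the $j$-simplices outside $H$ extend to a $j$-cycle, by adding fundamental cycles.

**Lemma 1.1.** *If $|U|\ge L(j+1)$, there are $L$ pairwise disjoint $j$-trees on $U$.*

*Proof.* By Edmonds' theorem [1], a matroid on $E$ with rank function $r$ has $L$ disjoint bases if $|E\setminus X|\ge L\,(r(E)-r(X))$ for all $X\subseteq E$. A randomly relabelled $j$-tree contains each $j$-simplex with probability $(j+1)/|U|\le 1/L$. It always has at least $r(E)-r(X)$ simplices outside $X$. Take expectations. ∎

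**Lemma 1.2.** *Suppose that $v_1,\dots,v_m$ are linearly independent modulo a subspace $N$, and that $v_i\in\operatorname{span}E_i$. Then there are $e_i\in E_i$ that are linearly independent modulo $N$.*

*Proof.* Replace the vectors one at a time. Some member of $E_i$ lies outside the span of $N$ and the other $m-1$ current vectors. ∎

## 2 The boundaries of hypertrees over $\mathbb F_2$

Our main result is the following.

**Theorem 2.1.** *There is an absolute constant $C$ such that the following holds for all $d\ge1$ and $n\ge Cd$. Every nontrivial $(d-1)$-cycle $Z$ on $[n]$ is the boundary of a $d$-forest of co-rank at most $1$. It is the boundary of a $d$-tree if and only if $d$ is odd or $|Z|\equiv\binom{n-1}{d}\pmod 2$.*

For even $d$, every $d$-chain $T$ satisfies $|\partial T|\equiv|T|\pmod 2$. So it suffices to fill $Z$ by a forest whose co-rank is at most 1, and is 0 when $d$ is odd.

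We first prove two lemmas. The first is an approximate filling in which the defects are arranged in a convenient order.

**Lemma 2.2.** *Let $d\ge0$ and $|U|\ge d+1$, and let $Z_0$ be any nonempty set of $(d-1)$-simplices on $U$. There are a set $F$ of $d$-simplices on $U$, and a partition of all $(d-1)$-simplices on $U$ into sets $P,Q,D$, such that:*

*(a) $Q=Z_0+\partial F$.*

*(b) The incidence matrix between $P$ and $F$ is square and invertible.*

*(c) $Q\cup D$ has a linear order in which every $\rho\in D$ has an immediate predecessor $\rho^-$, the set $A_\rho=\rho\cap\rho^-$ is a $(d-2)$-simplex, and $\rho$ is the last member of $Q\cup D$ containing $A_\rho$.*

*Proof.* Call such an $F$ *admissible*. We prove by induction that there are at least three admissible sets when $|U|\ge d+2$.

For $d=0$ we have $Z_0=\{\emptyset\}$. Both the empty chain and any single vertex are admissible, with $D$ empty.

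Let $d\ge1$ and $|U|=d+1$. Any two facets of $U$ meet in a $(d-2)$-simplex that lies in no third facet. So (c) holds for any order that starts in $Q$. Hence $F=\emptyset$ is admissible. If $Z_0\ne\partial U$, then $F=\{U\}$ is admissible too, with $P$ consisting of one member of $Z_0$.

Now let $d\geq1$ and $|U|\ge d+2$. Take a vertex $u$ of a member of $Z_0$, and write $Z_0=u*Z'+Z''$ with $Z',Z''$ on $U\setminus\{u\}$. On this smaller set, choose $F'$ admissible for $Z'$ with $Z''+F'\ne0$. Then choose $F''$ admissible for $Z''+F'$, and put $F=u*F'+F''$.

Combine the two partitions, coning the first one over $u$, and list the simplices containing $u$ first. Then (a) holds, and the matrix in (b) is block triangular. Condition (c) is inherited, because the sets $A_\rho$ from the first part contain $u$.

There are at least two choices of $F'$, and all but at most one of them allow two choices of $F''$. This gives three admissible sets. ∎

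**Lemma 2.3.** *Let $O\subseteq V$ have even size. Let $G_0$ be a union of at most two vertex-disjoint connected graphs in $V$, called pieces, each with at most four vertices. Put $M=O+\partial G_0$, and let $s$ be the number of vertices of $M$ outside the pieces. Suppose that $s\ge6$, or that $s\ge1$ and each piece has at most two vertices in $M$. Then $G_0$ extends, by adding only bridges, to a connected graph on $V$ with boundary $O$.*

*Proof.* Choose a representative vertex in each piece, belonging to $M$ if possible. At most $s$ other vertices of the pieces lie in $M$. Indeed, in the second case, if both pieces have two vertices in $M$, then $s$ is even and so $s\ge2$.

Join each of these other vertices to its own vertex of $M$ outside the pieces. Let $V'$ consist of the representatives and the unused vertices outside the pieces. The set $M\cap V'$ is even and nonempty. Add a spanning tree of $V'$ with this boundary. ∎

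### Proof of Theorem 2.1

Let $W=\mathbb F_2^{13}$, $K=14\,|W|^3$ and $C=2^{K+1}$. We use induction on $d$. The cases $d=1,2$ were quoted above, so let $d\ge3$.

Choose a set $Y$ of $K$ vertices disjoint from some simplex of $Z$, and let $U=[n]\setminus Y$. Then $|U|\ge C(d-1)$, which suffices for every use of Lemma 1.1 below. The *level* of a simplex is the number of its vertices in $Y$. Throughout, $A$ denotes a $(d-2)$-simplex on $U$, except in Step 1.

We first correct the boundary on all levels other than 2. The remaining error is then removed by local switches in graphs on $Y$. Those switches cannot change the number of edges, and the induction hypothesis deals with this last constraint.

Let $\mathcal B$ be the space of $(d-3)$-cycles on $U$. For a space $\mathcal V$ of 1-cycles on $Y$, let $\mathcal V*\mathcal B$ be the span of the joins $z*b$ with $z\in \mathcal V$ and $b\in\mathcal B$. It is a copy of $\mathcal V\otimes\mathcal B$. Let $\mathcal L$ be this span when $\mathcal V$ is the space of all 1-cycles on $Y$. Then $\mathcal L$ is exactly the space of $(d-1)$-cycles supported on level 2, since such a chain is a cycle precisely when its boundaries in the $Y$-factor and in the $U$-factor both vanish.

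Fix five vertex-disjoint 4-cycles $z_1,\dots,z_5$ in $Y$, and let $\mathcal V_0$ be their span. It contains no triangle.

**Step 1: levels three and higher.** For each $B\subseteq Y$ with $3\le|B|\le d$, choose two $(d-|B|)$-trees $H_B,H_B'$ on $U$. Make all these trees pairwise disjoint.

Process the sets $B$ in decreasing order of size, keeping track of the cycle $Z+\partial(\text{simplices chosen so far})$. When $B$ is reached, this cycle vanishes above level $|B|$. Its part with $Y$-trace $B$ is therefore $B*R_B$ for a cycle $R_B$ on $U$. Choose the simplices
$$B*\big(H_B+\mathrm{Fill}(R_B+\partial H_B,\,H_B')\big).$$
They cancel this part, and they include all of $B*H_B$.

Let $F^+$ be the set of all simplices chosen, and let $N$ be the span of their boundaries. Then:

1. $Z+\partial F^+$ is supported on levels at most 2.
2. Every $(d-1)$-cycle is congruent modulo $N$ to one supported on levels at most 2.
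3. No nonempty $c\subseteq F^+$ has $\partial c\in\mathcal V_0*\mathcal B$.

Property 2 follows by the same elimination, using the trees $H_B$. For property 3, take a simplex $B*A$ of lowest level in $c$. No other simplex of $F^+$ has $U$-part $A$. So the part of $\partial c$ with level $|B|-1$ and $U$-part $A$ is exactly $\partial B*A$. This is impossible in $\mathcal V_0*\mathcal B$: either $|B|-1>2$, or $\partial B$ is a triangle.

In particular, $F^+$ is a forest and $N\cap(\mathcal V_0*\mathcal B)=0$.

**Step 2: level zero.** The level-0 part $Z_0$ of $Z$ is nonempty. Apply Lemma 2.2 to it, obtaining $F^0,P,Q,D$. The sets $A_\rho$, for $\rho\in D$, are distinct by (c). Call them *pivotal*.

The boundaries of the members of $Q\cup D$ span all $(d-2)$-cycles on $U$. Otherwise some linear functional $\phi$ would make $\rho\mapsto\phi(\partial\rho)$ a nonzero function supported on $P$. This function sums to zero over the boundary of every simplex of $F^0$, contradicting (b).

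**Step 3: planning the cycles.** Choose pairwise disjoint $(d-2)$-trees on $U$ as follows:

- a tree $H_z$ for each $z\in\{z_1+z_2,\dots,z_1+z_5\}$;
- a tree $H_z$ for each triangle $z$ on $Y$;
- a tree $H_z$ for each 4-cycle $z$ on $Y$;
- one spare tree.

If $A\in H_z$, we say that $A$ is *reserved for $z$*.

An *item* is a pair $(z,A)$, and its *vector* is $z*\partial A\in\mathcal L$. Select all items $(z,A)$ with $A\in H_z$ and $z$ of the first kind. Also select items $(z,A)$ with $A\in H_z$ and $z$ a triangle, so that their vectors form a basis of $\mathcal L$ modulo $(N\cap\mathcal L)+\mathcal V_0*\mathcal B$. This is possible because triangles span the 1-cycles.

Define
$$m(A)=K-1-\mathbf 1[A\text{ is pivotal}]+\mathbf 1[A\text{ occurs in a selected item}].$$
Write the level-2 part of a $(d-1)$-chain as $\sum_e e*c_e$, where $e$ ranges over the edges on $Y$, and let $\varepsilon$ map the chain to $\sum_e c_e$. Put
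$$t=\varepsilon(Z+\partial F^+)+\sum_A m(A)\,\partial A .$$
By property 1, $t$ is a $(d-3)$-cycle on $U$.

We may assume $t\ne0$. Otherwise, exchange one simplex $A$ of $H_{z_1+z_2}$ for a simplex $A'$ of the spare tree so that it remains a tree. This changes $t$ by $\partial A+\partial A'\neq0$.

By induction, there is a $(d-2)$-forest $H$ on $U$ with $\partial H=t$. Its co-rank $\kappa$ is at most 1, and is 0 if $d$ is odd.

For each $A\in H$, select one more item $(z_i,A)$. Choose $z_i$ vertex-disjoint from the chain for which $A$ is reserved, if there is one. That chain meets at most four of $z_1,\dots,z_5$, so such a choice exists.

All the $z_i$ agree modulo the span of the $z_1+z_i$. Together with property 3, this gives:

$$\text{the selected vectors are independent modulo } N,\text{ and there are }\dim\big(\mathcal L/(N\cap\mathcal L)\big)-\kappa\text{ of them.}\tag{1}$$

Let $S_A\subseteq Y$ consist of the vertices of the chain for which $A$ is reserved, and of the cycle $z_i$ just assigned to $A$, when these exist. Then $|S_A|\le12$.

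**Step 4: level-one simplices.** We attach one vertex of $Y$ to each $\rho\in Q$, and two distinct vertices of $Y$ to each $\rho\in D$. Let $F^1$ be the resulting set of $d$-simplices $\rho\cup\{y\}$.

Whatever the choices, the cycle $Z+\partial(F^0+F^1)$ vanishes on level 0, by (a). Hence each set
$$X_A=\{y\in Y:\ A\cup\{y\}\in Z+\partial F^1\}$$
has even size. We need $X_A$ to reach outside $S_A$, and we arrange this by labelling $Y$ in the manner of a Hamming code.

Fix a map $\pi=(\pi_1,\pi_2,\pi_3):Y\to W^3$ with all fibres of size 14, and extend it to subsets by summation. Let $v_\rho\in W^3$ be the sum of the labels attached to $\rho$. Then
$$\pi(X_A)=c_A+\sum_{\rho\in Q\cup D,\ \rho\supset A}v_\rho ,$$
where $c_A$ depends only on $Z$. Let $W_i(A)$ be the span of the labels $\pi_i(y)$ with $y\in S_A$. It is a proper subspace of $W$.

Take two disjoint $(d-2)$-trees on $U$. By Step 2, each coordinate of the function $A\mapsto\sum_{\rho\supset A}v_\rho$ can be made equal to any $(d-2)$-cycle. So it can be prescribed outside any one tree.

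For $i=1,2$, choose the $i$-th components of the $v_\rho$ so that $\pi_i(X_A)\notin W_i(A)$ for every $A$ outside the $i$-th tree. Every $A$ lies outside one of the two trees, so
$$X_A\not\subseteq S_A\quad\text{for all }A.\tag{2}$$

Choose the third components in the order given by (c). For $\rho\in D$, the quantity $\pi_3(X_{A_\rho})+(v_\rho)_3$ involves $v_{\rho^-}$ and otherwise only earlier variables. So $(v_{\rho^-})_3$ can be chosen to put it outside $W_3(A_\rho)$.

Now realize these values. To $\rho\in Q$ attach a vertex with label $v_\rho$. To $\rho\in D$ attach distinct vertices $y_\rho,y'_\rho\notin S_{A_\rho}$ with labels $0$ and $v_\rho$. The choice of third components gives
$$X_{A_\rho}+\{y_\rho,y'_\rho\}\not\subseteq S_{A_\rho}\quad\text{for all }\rho\in D.\tag{3}$$

**Step 5: level-two simplices.** For every $A$ we construct a graph $G_A$ on $Y$ with $\partial G_A=X_A$. It will be connected unless $A=A_\rho$. In that case it will have two components, separating $y_\rho$ from $y'_\rho$.

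First we fix the vertex set $Y_A$ of the main component, and its boundary $O_A=X_A\cap Y_A$.

- If $A$ is not pivotal, let $Y_A=Y$.
- If $A=A_\rho$ and one of $y_\rho,y'_\rho$ is outside $X_A$, make that vertex isolated and let $Y_A$ be the rest.
- If $A=A_\rho$ and both lie in $X_A$, use (3) to choose $o\in X_A\setminus(S_A\cup\{y_\rho,y'_\rho\})$. Make the edge $oy'_\rho$ a component and let $Y_A$ be the rest.

In all cases $S_A\subseteq Y_A$, the set $O_A$ is even, and $O_A\not\subseteq S_A$. This follows from (2) in the first two cases. In the third, $y_\rho\in O_A\setminus S_A$.

Choose distinct vertices $x_1,x_2,x_3\in Y_A\setminus S_A$, depending on $A$, and all outside $O_A$ if possible. We now specify the pieces for Lemma 2.3.

*Triangles.* For a selected item $(z,A)$, put $x=x_3$ if it is one of the items added for $H$, and $x=x_1$ otherwise. The cycle $z$ is the sum of the triangles $abx$ over its edges $ab$. By Lemma 1.2, we can replace $z$ by one such triangle in every selected item while preserving (1). This triangle is a piece for $A$.

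*Switches.* Let $\mathcal E$ be the space of 1-cycles on $Y$ with an even number of edges. It is spanned by 4-cycles, since any two triangles are connected by a sequence of triangles in which consecutive ones share an edge. So we can choose a basis of $\mathcal E*\mathcal B$ among the vectors $z*\partial A$ with $z$ a 4-cycle and $A\in H_z$.

The 4-cycle $abce$ is the sum of the 4-cycles $abx_1x_2$, $cbx_1x_2$, $cex_1x_2$ and $aex_1x_2$. By Lemma 1.2, we may replace each $z$ in the basis by a 4-cycle $abx_1x_2$, where $ab$ is an edge of $z$.

The two paths $b,a,x_1,x_2$ and $b,x_1,a,x_2$ have the same ends, and their sum is this 4-cycle. The same is true of $a,b,x_2,x_1$ and $a,x_2,b,x_1$. Choose one of these two pairs, with an end in $O_A\cap\{a,b\}$ if that set is nonempty. Make one path of the pair a piece for $A$. Replacing it by the other path is called *switching*.

Each $A$ now has at most two pieces, and they are vertex-disjoint. We check Lemma 2.3 with $V=Y_A$ and $O=O_A$.

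- If $x_1,x_2,x_3\notin O_A$, each piece has at most two vertices in $M$, and $s\ge1$ because $O_A\not\subseteq S_A$.
- Otherwise, all but at most two vertices of $Y_A\setminus S_A$ lie in $O_A$, so $s\ge6$.

The lemma produces $G_A$. Its cycle space has the triangular pieces as a basis. Consequently
$$|G_A|=m(A)+\mathbf 1[A\in H].$$

**Step 6: the boundary.** Put
$$T=F^+\cup F^0\cup F^1\cup\bigcup_A G_A*A .$$
The cycle $Z+\partial T$ vanishes on levels 0 and 1 and on all levels above 2. So it belongs to $\mathcal L$. Moreover,
$$\varepsilon(Z+\partial T)=\varepsilon(Z+\partial F^+)+\sum_A|G_A|\,\partial A=t+\partial H=0 .$$
The kernel of $\varepsilon$ on $\mathcal L$ is $\mathcal E*\mathcal B$. Each switch changes $\partial T$ by the corresponding basis vector of this space. So after suitable switches, $\partial T=Z$. Switching changes neither the components nor the cycle space of any $G_A$.

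**Step 7: the rank.** We first show that $T$ is a forest. Let $c\subseteq T$ be a cycle.

Looking at $P$ and using (b), we get $c\cap F^0=\emptyset$. Looking at $Q$ and $D$, we see that $c$ contains no simplex attached to $Q$, and contains both or neither of the simplices attached to each $\rho\in D$.

Suppose some $\rho$ has both, and take the first such $\rho$. By (c), no other member of $Q\cup D$ contributes to $\partial c$ at the simplices $A_\rho\cup\{y\}$. So a subgraph of $G_{A_\rho}$ has boundary $\{y_\rho,y'_\rho\}$. This is impossible, as these vertices lie in different components.

Thus $c$ has no simplices of level 0 or 1, and its part in each $G_A$ is a sum of triangular pieces. By (1), all these parts vanish. Hence $c\subseteq F^+$, and so $c=\emptyset$.

Finally, we reduce an arbitrary $(d-1)$-cycle by adding boundaries of simplices of $T$.

1. Clear the levels above 2, using property 2.
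2. Clear $P$ using $F^0$, and then clear $Q\cup D$ using $F^1$. The level-1 part now assigns an even subset of $Y$ to each $A$.
3. Go through $D$ in order. At $\rho$, add the boundaries of both attached simplices if necessary, so that the subset assigned to $A_\rho$ is even on each component of $G_{A_\rho}$. By (c), earlier pivotal sets are unaffected.
4. Clear level 1 using the graphs $G_A$.

The remainder lies in $\mathcal L$. By (1), the boundaries of chains on $T$ include a subspace of $\mathcal L$ of codimension $\kappa$. So $T$ has co-rank at most $\kappa$, as required. ∎

The linear dependence on $d$ cannot be improved. Let $h$ be the binary entropy function, let $x_0\approx0.773$ be the positive solution of $h(x)=x$, and put $\alpha=1/x_0$.

**Proposition 2.4.** *Fix $\eta>0$. If $d\to\infty$ and $d+2\le n\le(\alpha-\eta)d$, then only a $o(1)$ fraction of the $(d-1)$-cycles on $[n]$ that satisfy the parity condition are boundaries of $d$-trees.*

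*Proof.* Put $x=(d+1)/n$ and $R=\binom{n-1}d\ge d+1$. There are $R/x$ simplices of dimension $d$, so there are at most $2^{Rh(x)/x}$ trees. The function $h(x)/x$ is decreasing, and $x$ is bounded away from $x_0$ from above. Hence $h(x)/x\le1-\eta'$ for some $\eta'=\eta'(\eta)>0$. On the other hand, at least $2^{R-1}$ cycles satisfy the parity condition, which is vacuous for odd $d$. ∎

## 3 Largest simple cycles over $\mathbb F_2$

If a forest $F$ with more than one simplex has boundary $\partial\sigma$, then $\sigma\notin F$ and $F+\sigma$ is a simple cycle. Conversely, deleting a simplex $\sigma$ from a simple cycle leaves a forest with boundary $\partial\sigma$. Since $|\partial\sigma|=d+1$, Theorem 2.1 gives the following.

**Theorem 3.1.** *For $n\ge Cd$, the maximum size of a simple $d$-cycle on $[n]$ over $\mathbb F_2$ is $\binom{n-1}{d}$ if both $d$ and $\binom{n-1}d$ are even. Otherwise it is $\binom{n-1}{d}+1$.*

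## 4 The boundaries of hypertrees over $\mathbb Q$

A *full filling* of $Z$ is a chain with boundary $Z$ whose support is a $d$-tree.

**Theorem 4.1.** *Let $d\ge2$ and $n\ge d+2$. Over a field of characteristic zero, every nontrivial $(d-1)$-cycle on $[n]$ has a full filling if and only if $n\ge d+4$.*

The essential case is $n=d+4$, where duality turns the problem into one about triangles. Shadowless almost-hypertrees, introduced in [3], are the relevant objects. We need ones with an additional divisibility property.

**Lemma 4.2.** *For every $n\ge7$ there are a prime $p$, an integer-valued 2-coboundary $c$ on $n$ vertices, a set $T_0$ of $\binom{n-1}2-1$ triangles, and two faces $\sigma,\sigma'$ of a tetrahedron $\tau$, such that:*

*(a) $T_0$ is a forest over $\mathbb F_p$, and it contains the other two faces of $\tau$.*

*(b) $c$ is zero on $T_0$, is $\pm p$ on $\sigma$ and $\sigma'$, and is not divisible by $p$ on any other triangle.*

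*(c) Some permutation of the vertices preserves $\tau$ but not $T_0\cup\{\sigma,\sigma'\}$.*

*Proof.* The vertices are an interval $I$ of $n-2$ integers and two further vertices $x,y$. Given a sequence with $\mu_{j+1}=\mu_j-\mu_{j-1}$, define for $i<b$ in $I$
$$\psi(i,b)=\begin{cases}\mu_{b-1}&\text{if } b-i\le2,\\ \mu_{b-2}&\text{if } b-i\ge3.\end{cases}$$
Let $c(i,j,b)=\psi(i,j)+\psi(j,b)-\psi(i,b)$ for $i<j<b$.

If $i$ and $j$ are both within distance 2 of $b$, or both farther away, then $c=\psi(i,j)$. Otherwise $c=\psi(i,j)-\mu_{b-3}$. It follows that $c$ vanishes on the set $\Pi$ of triangles
$$(i,b-1,b)\ \ (i\le b-4),\qquad (b-3,b-2,b),\qquad (b-4,b-2,b),$$
and equals some $\pm\mu_j$ on every other triangle in $I$.

In $\Pi$, the link of each vertex among the smaller vertices is a spanning tree, except that the third and fourth vertices each lack one edge. So $\Pi$ is a forest over every field, of size $\binom{n-3}2-2$.

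Take $\mu_j=1,2,1,-1,-2,-1$ for $j\equiv1,\dots,6\pmod 6$. Extend $\psi$ by $\psi(x,i)=x_i$, $\psi(y,i)=y_i$ and $\psi(x,y)=0$, and let $c=\delta\psi$. Thus
$$c(x,i,j)=x_i+\psi(i,j)-x_j,\qquad c(y,i,j)=y_i+\psi(i,j)-y_j,\qquad c(x,y,i)=y_i-x_i .$$
Use the following data, with $x_i=y_i=0$ for $i\le0$.

| | $n=7$ | $n=8$ | $n\ge9$ |
|---|---|---|---|
| $p$ | $2$ | $3$ | $3$ |
| $I$ | $[1,5]$ | $[1,6]$ | $[10-n,7]$ |
| $x_1,x_2,\dots$ | $-2,0,0,1,0$ | $0,1,1,1,0,0$ | $0,0,2,2,0,0,-1$ |
| $y_1,y_2,\dots$ | $-1,0,1,2,1$ | $1,2,3,4,3,0$ | $0,0,0,1,-1,-3,-1$ |
| $L_x$ | $13,24,34,45$ | $12,26,35,36,45$ | $13,23,46,57,67$, and $i4$ for $i\le1$ |
| $L_y$ | $12,13,25,34,45,x2$ | $12,13,16,25,34,45,x6$ | $24,34,35,47,56,x7$, and $xi$ for $i\le2$ |
| $\sigma,\sigma'$ | $234,\ x23$ | $xy4,\ xy5$ | $y67,\ xy6$ |

Let $T_0=\Pi\cup x*L_x\cup y*L_y$. Substitution verifies (b), and shows that $T_0$ contains the other two faces of $\tau=\sigma\cup\sigma'$. For $p=3$, no $\mu_j$ is divisible by $p$. For $n=7$, the only triangle in $I$ with a nonzero even value is $234$.

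In each case $L_x$ is a spanning tree of $I$, and $L_y$ is a connected graph on $I\cup\{x\}$ with exactly one cycle $\gamma$. This gives the stated size of $T_0$.

For (a), it remains to show that $\gamma$ does not bound modulo $p$ in the forest $\Pi\cup x*L_x$. For an arbitrary sequence $\mu$ satisfying the recurrence, define the $x_i$ along $L_x$ so that $\delta\psi$ vanishes on this forest. Then:

- for $n=7,8$, we have $\gamma=1,2,5,4,3$ and $\psi(\gamma)=2\mu_1-\mu_2$;
- for $n\ge9$, we have $\gamma=x,2,4,7$ and $\psi(\gamma)=2\mu_3-\mu_2$.

In either case $\mu$ can be chosen to make $\psi(\gamma)=-1$. So $\gamma$ does not bound modulo $p$.

For (c), transpose the vertices $2$ and $3$. This preserves $\tau$. It takes $124\in T_0$ to $134$, on which $c=1$. ∎

**Lemma 4.3.** *If $d\ge3$ and $n=d+4$, every nontrivial $(d-1)$-cycle over $\mathbb Q$ has at least two full fillings.*

*Proof.* Complementation of simplices, with suitable signs, identifies $d$-chains with 2-cochains and $\partial$ with $\delta$. A set of $d$-simplices is a tree exactly when the triangles not corresponding to its members form a 2-tree. So, given a nonzero 3-cocycle $g$, we need two cochains $f$ with $\delta f=g$ whose zero sets are 2-trees.

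Take the objects of Lemma 4.2. Scale $g$ so that its values are integers, not all divisible by $p$. Relabel the vertices so that $p\nmid g(\tau)$.

Let $\mathbb Z_{(p)}$ be the ring of rationals with denominator prime to $p$. There is an integer cochain $f_0$ with $\delta f_0=g$. By (a), the boundary matrix of $T_0$ has a maximal minor prime to $p$. So, after subtracting a coboundary over $\mathbb Z_{(p)}$, we may assume that $f_0$ has values in $\mathbb Z_{(p)}$ and vanishes on $T_0$.

Now $g(\tau)=\pm f_0(\sigma)\pm f_0(\sigma')$. Hence one of these two values, say $f_0(\sigma)$, is a unit of $\mathbb Z_{(p)}$. Put
$$f=f_0-\frac{f_0(\sigma)}{c(\sigma)}\,c .$$
Then $\delta f=g$, and $f$ vanishes on $T_0\cup\{\sigma\}$. This set is a 2-tree over $\mathbb Q$, since $c$ vanishes on $T_0$ but not on $\sigma$.

We have $f(\sigma')=\pm g(\tau)\ne0$. On every remaining triangle, (b) shows that $f$ lies outside $\mathbb Z_{(p)}$, and so is nonzero.

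The zero set of $f$, together with the faces of $\tau$, is $T_0\cup\{\sigma,\sigma'\}$. Repeating the argument after the permutation in (c) therefore gives a different $f$. ∎

### Proof of Theorem 4.1

Suppose $n=d+2$, and orient the $d$-simplices as in $\partial[n]$. The fillings of the boundary of the sum of two of them have coefficients $(1+t,1+t,t,\dots,t)$. Since $n\ge4$, such a vector never has exactly one zero. So no filling is full.

Suppose $n=d+3\geq5$. A full filling of the boundary of a simplex would give a simple cycle of size $\binom{n-1}2+1>n^2/4$. But, as noted in [4], simple $(n-3)$-cycles are dual to graph cuts, and so have size at most $n^2/4$.

For $n\ge d+4$, we show by induction that over $\mathbb Q$ there are at least two full fillings. For $d=2$ this is the result of [5, Section 2.1.2 of the arXiv version] that every nontrivial rational 1-cycle on $n\ge6$ vertices has at least two full fillings. For $d\geq3$ and $n=d+4$, it is Lemma 4.3.

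In the remaining cases, choose a vertex $v$ of a simplex of $Z$, and write $Z=v*Z'+Z''$ with $Z',Z''$ on $[n]\setminus\{v\}$. The nontrivial cycle $-Z'$ has two full fillings on this set. Choose one of them, $F'$, different from $Z''$. Then
$$Z-\partial(v*F')=Z''-F'$$
is a nontrivial cycle on $[n]\setminus\{v\}$, so it has two full fillings $F''$. For each of them, $v*F'+F''$ is a full filling of $Z$, because its support is a conical extension.

Finally, let $\mathbb F$ be any field of characteristic zero. Choose a $\mathbb Q$-linear map $\ell:\mathbb F\to\mathbb Q$ with $\ell(Z)\ne0$, and let $T$ be the support of a full filling of $\ell(Z)$. Then $\ell$ maps $\mathrm{Fill}(Z,T)$ to that filling. So $\mathrm{Fill}(Z,T)$ is nonzero on all of $T$. ∎

## 5 A remark on what remains open

Over $\mathbb F_2$ we have determined the order of $n_d$, but not the constant. It is natural to ask whether Proposition 2.4 is sharp, that is, whether $n_d(\mathbb F_2)=(\alpha+o(1))d$. Our method does not reach this, since it needs many disjoint hypertrees. We have also not treated fields of odd characteristic.

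For Hamiltonian cycles alone, the threshold over $\mathbb F_2$ may be smaller, but it is not $d+O(1)$. If $n-d$ is odd, a $d$-cycle omits at least one of the $d$-simplices through each $(d-1)$-simplex. A Hamiltonian cycle omits $\binom{n-1}{d+1}-1$ simplices in all. Double counting then forces $(n-d)(n-d-1)>n$.
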